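\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\Nm}{\mathop{\rm Nm}\nolimits}
\newcommand{\pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Global Torelli for multiply connected threefolds]{A global Torelli theorem for multiply connected Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A global Torelli theorem is proved for two complete families of Calabi--Yau threefolds of Picard number one, with $17$ and $9$ moduli: the free quotients of intersections of four quadrics by $(\Z/2\Z)^2$ and $(\Z/2\Z)^3$. Every smooth member is determined by the polarized Hodge structure of its universal cover, together with the action of the fundamental group.
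\end{abstract}

\maketitle

\section*{Introduction}

The main result of this paper is

\begin{theorem}\label{main}
Let $X,X'\subset\P^7$ be smooth complete intersections of four quadrics, and let a finite group $G$ act freely on both. Suppose that there is a $G$-equivariant isomorphism of polarized Hodge structures
\[H^3(X,\Z)\cong H^3(X',\Z).\]
\begin{itemize}
\item If $G$ is $(\Z/2\Z)^2$ or $(\Z/2\Z)^3$, then $X$ and $X'$ are $G$-equivariantly isomorphic. In particular, the Calabi--Yau threefolds $Y=X/G$ and $Y'=X'/G$ are isomorphic.
\item If $G$ is any group containing $(\Z/2\Z)^2$, then $X\cong X'$.
\end{itemize}
\end{theorem}

Neither threefold is assumed to be general. The quotients in the first statement form two complete families, with $(h^{1,1},h^{2,1})=(1,17)$ and $(1,9)$. The second family carries the rational variation of Hodge structure of the double covers of $\P^3$ branched along eight planes, whose monodromy is Zariski dense in the symplectic group~\cite{gssz}. The first family contains \'etale double covers of all members of the second.

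Global Torelli is known to fail for Calabi--Yau threefolds in its most direct forms. Szendr\H oi~\cite{sz} proved that the Aspinwall--Morrison family~\cite{am} contains non-isomorphic members with the same rational Hodge structure; Addington and Tighe~\cite{at} later found that the integral structures differ. Ottem--Rennemo~\cite{or} and Borisov--C\u ald\u araru--Perry~\cite{bcp} gave non-birational, deformation equivalent threefolds with the same integral Hodge structure. The positive results in the literature for complete families with several moduli are, to my knowledge, of two kinds. Some concern only the general member, such as Voisin's theorem on quintics~\cite{voisin}. The others concern families governed by a Hermitian symmetric domain, such as the ball quotient of Sheng and Xu~\cite{sx}.

The form of Theorem~\ref{main} is that of Horikawa's theorem on Enriques surfaces~\cite{horikawa}. Szendr\H oi discusses this kind of Torelli statement in~\cite[Section~2]{sz}, and observes that in his example the universal cover contributes nothing new. For the threefolds considered here it contributes enough to recover the variety. The holomorphic three-form is invariant under the fundamental group, so the non-invariant part of $H^3(X)$ is the Hodge structure of an abelian variety. A theta divisor is therefore available, as in the classical Torelli theorems.

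The proof uses only the part of $H^3(X,\Z)$ on which one involution of $G$ acts by $-1$. I identify it with the Prym variety of a double cover of a nodal curve $C\subset\P^3$, the intersection of two determinantal quartics (Theorem~\ref{prym}). The triple points of the theta divisor determine the normalization of this cover (Theorem~\ref{diff} and Proposition~\ref{comps}). Points of order two then determine the nodes (Proposition~\ref{nodes}), and the nodal curve determines the threefold. The curve $C$ is always reducible under the hypotheses of the theorem, and can be a union of sixteen lines, so all arguments have to allow arbitrary components.

The closest earlier work concerns intersections of three quadrics of odd dimension. Beauville~\cite{bjac} showed that their intermediate Jacobians are Prym varieties of nodal plane curves, and Debarre~\cite{debarre} proved Torelli for all of them. The idea of finding the difference surface of an Abel--Prym curve among the translations that move singular points of the theta divisor into the theta divisor is due to Welters~\cite{welters}, who applied it to general Prym varieties.

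The theorem does not settle the Torelli problem for $H^3(Y,\Z)$ alone, or for intersections of four quadrics without a group action. Remark~\ref{limits} indicates where the method stops.

\vspace{0.1in}

\noindent
{\bf Notation and conventions} \ The ground field is $\C$. A superscript minus on a cohomology group denotes the anti-invariant part for the involution under discussion. Picard groups of covering curves are written additively. A {\it cut} of a graph is the set of edges joining some set of vertices to its complement. Objects attached to $X'$ carry a prime.

\section{The construction}\label{construction}

\begin{proposition}\label{normalform}
Let $G=(\Z/2\Z)^k$ act freely on a smooth complete intersection $X\subset\P^7$ of four quadrics. Then the action lifts to a multiple of the regular representation, $\C^8=\bigoplus_\chi\C^{8/|G|}$, and the quadrics containing $X$ are
\[q_\lambda=\sum_\chi A^\chi_\lambda(z_\chi),\qquad\lambda\in\C^4,\]
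where $A^\chi_\lambda$ is a quadratic form on the $\chi$-eigenspace depending linearly on $\lambda$.
\end{proposition}
\begin{proof}
The action extends to $\P^7$, since $\pic X$ is generated by the hyperplane class. Lift $g\neq1$ to a linear involution. Its projectivized eigenspaces miss $X$. So both are copies of $\P^3$, and the four quadrics remain linearly independent on each. It follows that the lift has trace zero and fixes all the quadrics.

The lifts of elements of $G$ which fix the quadrics therefore form an extension of $G$ by $\{\pm1\}$ of exponent two. This extension splits, and the character of the resulting representation vanishes away from the identity.
\end{proof}

Conversely, general quadrics of this shape define a smooth threefold by Bertini's theorem, and the action is free, as shown below. Since $X$ has Euler number $-128$, the quotient has $h^{1,1}=1$ and $h^{2,1}=1+64/|G|$. Small deformations of $X$ are again complete intersections, so these families of quotients are complete.

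Until Section~\ref{final}, a single involution $\iota(x,y)=(x,-y)$, with $x,y\in\C^4$, is all that is required. Write
\[q_\lambda=A_\lambda(x)+B_\lambda(y),\]
and regard $A_\lambda,B_\lambda$ also as symmetric matrices. Let $A(x)$ denote the linear form $\lambda\mapsto A_\lambda(x)$, and similarly for $B(y)$. By the Jacobian criterion, $X$ is a smooth threefold exactly when
\begin{equation}\label{smooth}
\lambda\neq0,\quad(x,y)\neq0,\quad A_\lambda x=B_\lambda y=0\quad\Longrightarrow\quad A(x)+B(y)\neq0.
\end{equation}
Let $U$ be the set of such pairs $(A,B)$. For these, $\iota$ acts freely. Indeed, if $A(x)=0$ with $x\neq0$, then $\lambda\mapsto A_\lambda x$ takes values in $x^\perp$ and so has a kernel, contradicting~\eqref{smooth}; the same applies to $B$.

In the space $\P^3$ with coordinates $\lambda$, put
\[S_A=\{\det A_\lambda=0\},\qquad S_B=\{\det B_\lambda=0\},\qquad C=S_A\cap S_B.\]

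\begin{proposition}\label{nodal}
For $(A,B)\in U$, the scheme $C$ is a nodal curve. The coranks of $A_\lambda,B_\lambda$ are $(1,1)$ at its smooth points, and $(2,1)$ or $(1,2)$ at its nodes. At a node of type $(2,1)$, the surface $S_B$ is smooth, and has local coordinates $v,w$ in which $A$ is congruent to ${\rm diag}(1,1,v,w)$.
\end{proposition}
\begin{proof}
On $\ker A_\lambda\oplus\ker B_\lambda$, the quadratic map $A(x)+B(y)$ takes values in the three-dimensional space $\lambda^\perp$. By~\eqref{smooth} it has no nontrivial zero, so the coranks add up to at most three.

If $\ker A_\lambda$ is spanned by $x$, the differential of $\det A$ at $\lambda$ is a nonzero multiple of $A(x)$. At a point of type $(1,1)$, the forms $A(x)$ and $B(y)$ are independent by~\eqref{smooth}, so $C$ is a smooth curve there.

At a point of type $(2,1)$, the surface $S_B$ is smooth with conormal vector $B(y)$. Along $S_B$, split off the nondegenerate part of $A$. What remains is a binary quadratic form $vQ_1+wQ_2$, where $v,w$ are local coordinates and $Q_1,Q_2$ vary holomorphically. At the origin, $Q_1$ and $Q_2$ are the components of $A(x)$ modulo $B(y)$, so they have no common zero by~\eqref{smooth}. Hence they can be diagonalized simultaneously near the origin. A change of $v,w$ gives the stated form, and $C$ is locally $vw=0$.
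\end{proof}

Thus $C$ has degree $16$, arithmetic genus $33$ and dualizing sheaf $\omega_C=\cO_C(4)$. Let $M_A,M_B$ be the cokernels of $A,B:\cO_{\P^3}(-1)^4\to\cO_{\P^3}^4$, and put $\eta=M_A\otimes M_B(-3)$. The adjugate matrices define a symmetric product $\eta\otimes\eta\to\cO_C$, and hence a double cover
\[\pi:\tC={\rm Spec}(\cO_C\oplus\eta)\to C\]
with involution $\sigma$. Write $H=\pi^*\cO_C(1)$.

\begin{proposition}\label{cover}
The curves $\tC$ are connected and nodal, and form a flat family over $U$. The fixed points of $\sigma$ are exactly the nodes, and $\sigma$ preserves the branches at each node. Moreover,
\[H^0(\tC,2H)=H^0(\P^3,\cO(2)).\]
\end{proposition}
\begin{proof}
The cover is \'etale over the smooth points of $C$. Over a node it is given, by Proposition~\ref{nodal}, by $\tilde v^2=v$, $\tilde w^2=w$, $\tilde v\tilde w=0$. Since $\det B$ is not a zero divisor on $M_A$, the two presentations tensor to a resolution
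\[0\to\cO(-2)^{16}\to\cO(-1)^{32}\to\cO^{16}\to\eta(3)\to0.\]
This gives flatness, and shows that $H^0(\eta(k))=0$ for $k\leq2$. Taking $k=0$ and $k=2$ gives the remaining statements.
\end{proof}

Let $C_j$ be the irreducible components of $C$, of degrees $d_j$. The normalization $\nu:D\to\tC$ has one component $D_j$ over each $C_j$. If $D_j/\sigma$ has genus $g_j$ and $\sigma$ has $r_j$ fixed points on $D_j$, then $2g_j-2+r_j=4d_j$. In particular, a line in $C$ contains exactly six nodes. The curves $C$ and $\tC$ have the same dual graph $\Gamma$.

\begin{lemma}\label{cuts}
A non-empty cut of $\Gamma$ with at most eight edges consists of the six nodes on a line in $C$.
\end{lemma}
\begin{proof}
By the residue theorem on one side of the cut, its nodes fail to impose independent conditions on $|\omega_C|$, that is, on quartics. A set of at most nine points with this property contains six collinear points (apply~\cite[Proposition~1]{egh} after a general projection to the plane). The line through them lies on $S_A$ and $S_B$, so it is a component of $C$. Removing its six nodes leaves a cut with at most two edges, which is empty by the same argument.
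\end{proof}

Proposition~\ref{cover} says that $\pi$ satisfies condition $(*)$ of Beauville. I use the following facts from~\cite[Sections~2, 3 and~6]{bprym}, which extend the results of Mumford~\cite{mumford} for smooth curves.

\begin{itemize}
\item The kernel of $\Nm:\pic\tC\to\pic C$ has two components. The identity component $P$ is an abelian variety of dimension $32$. The other contains $u(p)=\cO(\sigma p-p)$ for every smooth point $p$.
\item The line bundles $L$ with $\Nm L\cong\omega_C$ form two cosets $P^{\rm ev}$, $P^{\rm odd}$ of $P$, distinguished by the parity of $h^0(L)$. For these, $L+\sigma^*L=\pi^*\omega_C=\omega_\tC$.
\item The determinantal theta divisor $\Theta=\{h^0>0\}$ restricts to $2\Xi$ on $P^{\rm ev}$, where $\Xi$ is a principal polarization. The map $\nu^*:P\to J(D)$ has finite kernel, and pulls the principal polarization of $J(D)$ back to $2\Xi$.
\item In a family of such covers, the $(P,\Xi)$ form a principally polarized abelian scheme.
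\end{itemize}

By parity, if $\Nm L\cong\omega_C$ and some section of $L$ is nonzero at the smooth point $p$, then
\begin{equation}\label{drop}
H^0(L+u(p))=H^0(L(-p)).
\end{equation}

The map $u$ extends to a morphism on $D$, and $u(\sigma p)=-u(p)$. At either point over a node $n$, its value is the bundle $\varepsilon_n$ obtained by regluing the trivial bundle with a sign at $n$. This is because $(z+t)/(z-t)$ has value $-1$ at $z=0$.

An anti-invariant form has no residue at a fixed point, so
\[T_0^*P=H^0(C,\eta(4))=\bigoplus_jH^0(D_j,\omega_{D_j})^-.\]
The $j$-th summand has dimension $g_j-1+r_j/2=2d_j$, and $u^*\omega=-2\omega$. Hence
\[\Sigma_j=u(D_j)+u(D_j)=u(D_j)-u(D_j)\]
is a surface in $P$. It generates an abelian subvariety $P_j$ of dimension $2d_j$, and $T_0P=\bigoplus T_0P_j$.

\section{Hodge structures}\label{hodge}

Let $V=H^3(X,\Z)$, a unimodular lattice of rank $132$ under the cup product $\langle\ ,\ \rangle$. It is identified with $H_3(X,\Z)$ by Poincar\'e duality.

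\begin{lemma}\label{lattice}
$V^-=(1-\iota)V$, and $\frac12\langle\ ,\ \rangle$ is a unimodular form on $V^-$.
\end{lemma}
\begin{proof}
As a module over $\Z[\iota]$, the lattice $V$ is a sum of $a$ trivial modules, $b$ sign modules and some free modules. The Lefschetz fixed point formula gives $a-b=4$. Consider the spectral sequence
\[H^p(\langle\iota\rangle;H^q(X,\Z/2\Z))\Rightarrow H^{p+q}(X/\iota,\Z/2\Z).\]
For large $p$, the term $E_2^{p,3}$ has dimension $a+b$. It has to be cancelled by differentials to or from four one-dimensional groups, in the rows $q=0,2,4,6$. So $a+b\leq4$ and $b=0$, which proves the first statement.

For $v\in V$ and $w\in V^-$ one has $\langle v-\iota v,w\rangle=2\langle v,w\rangle$. The second statement follows, as $V^-$ is primitive in the unimodular lattice $V$.
\end{proof}

\begin{theorem}\label{prym}
For every $(A,B)\in U$, the principally polarized abelian variety defined by the Hodge structure $(V^-,\frac12\langle\ ,\ \rangle)$ is $(P,\Xi)$.

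Suppose that $\iota$ belongs to a group $G$ as in Proposition~\ref{normalform}, and put $S_\chi=\{\det A^\chi=0\}$. If $C_j\subset S_\chi\cap S_\psi$, with $\chi(\iota)=1$ and $\psi(\iota)=-1$, then $G$ acts on $P_j$ by the character $\chi\psi$.
\end{theorem}
\begin{proof}
I first work with rational coefficients over the open set $U^0\subset U$ where $C$ is smooth. Let ${\mathcal Q}\subset\P^3\times\P^7$ be the universal quadric $q_\lambda(x,y)=0$. Its complement is a bundle of affine three-spaces over $\P^7\setminus X$, so
\[H^9({\mathcal Q},\Q)\cong H^3(X,\Q)(-3).\]

Consider the projection $f:{\mathcal Q}\to\P^3$. A quadric of rank $r$ in $\P^7$ has primitive cohomology only for even $r$. In that case the primitive cohomology is one-dimensional and lies in degree $14-r$, and $\iota$ acts on it by its determinant on $\C^8/\ker q_\lambda$. Among the fibres of even rank, this determinant is $-1$ exactly for those of type $(1,1)$.

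So $(R^if_*\Q)^-$ vanishes for $i\neq8$, and $(R^8f_*\Q)^-$ is the rank one local system on $C$ defined by the two rulings of the quadrics of rank six. The discriminant of their nondegenerate part is the map $(M_A\otimes M_B)^{\otimes2}\to\cO_C(6)$ given by the adjugates. Hence the double cover of rulings is $\tC$. The Leray spectral sequence respects Hodge structures~\cite{arapura}, and gives an isomorphism of variations over $U^0$,
\[\Phi:H^3(X,\Q)^-\stackrel{\sim}{\longrightarrow}H^1(\tC,\Q)^-(-1).\]

To compare lattices, let $F$ be the smooth fourfold cut out by three general $\iota$-invariant quadrics. It contains sixteen fixed points of $\iota$. The invariant quadrics have no base points, and embed the quotient by $\iota$ of the complement of these points. A singular member of a general pencil of invariant quadric sections of $F$ therefore has either one node at a fixed point, or two nodes exchanged by $\iota$.

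As $H_3(F,\Z)=0$, the vanishing cycles of the pencil generate $V$. Those at fixed points are $\iota$-invariant, since the antipodal map of $S^3$ preserves orientation. By Lemma~\ref{lattice}, $V^-$ is generated by the classes $e=\delta-\iota\delta$ belonging to pairs of nodes. The dual variety of the image of $F$ is irreducible, so up to sign these classes lie in one monodromy orbit. The corresponding Picard--Lefschetz transformation of $V^-$ is
\begin{equation}\label{pl}
v\mapsto v\pm\tfrac12\langle v,e\rangle e.
\end{equation}

These degenerations occur along the irreducible hypersurface $\Delta$ of pairs $(A,B)$ for which~\eqref{smooth} fails with $x,y$ both nonzero. At a general point of $\Delta$, the surfaces $S_A$ and $S_B$ are tangent at a point of type $(1,1)$. The group $PGL(4,\C)$ moves $S_B$ independently of $S_A$. So the tangency is simple, the surfaces are transverse elsewhere, and the resulting node of $C$ is smoothed to first order in a direction transverse to $\Delta$.

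The cover is \'etale over this node, so $\tC$ has two vanishing cycles $\gamma,\sigma\gamma$. The lattice of $P$ is $H^1(\tC,\Z)^-$ with half the intersection form. The monodromy on it is again given by~\eqref{pl}, with $e$ replaced by $e_P=\gamma-\sigma\gamma$.

Since $\Phi$ commutes with monodromy, it can be rescaled so that $\Phi(e)=e_P$. Comparing the two transvections and their conjugates shows that $\Phi$ preserves the forms, up to a sign which is fixed by the Hodge--Riemann relations. It also maps the orbit of $e$, and thus all of $V^-$, into $H^1(\tC,\Z)^-$. Both lattices are unimodular, so $\Phi$ identifies them. Both variations are defined on all of $U$, and $\pi_1(U^0)\to\pi_1(U)$ is onto. Hence $\Phi$ extends to $U$, and respects Hodge structures by continuity.

The construction is equivariant for the group of pairs $(g,h)\in GL(4,\C)^2$ with $\det g\det h=1$, acting on $(x,y)$ and on $U$. This group contains $G$. At a general point of $C_j$, the group $G$ acts on $M_A$ by $\chi$ and on $M_B$ by $\psi$. So it acts on $\eta$, and on $H^0(D_j,\omega_{D_j})^-$, by $\chi\psi$.
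\end{proof}

\section{The triple points of the theta divisor}\label{theta}

Let $\Xi_3\subset\Xi$ be the set of points of multiplicity at least three, and put
\[T=\{\alpha\in P:\Xi_3+\alpha\subset\Xi\}.\]
Translating $\Xi$ does not change $T$. So $T$ depends only on the principally polarized abelian variety.

\begin{theorem}\label{diff}
For every $(A,B)\in U$, the surfaces contained in $T$ which are of the form $Z-Z$, for an irreducible curve $Z\subset P$, are exactly the $\Sigma_j$.
\end{theorem}

The proof needs four lemmas.

\begin{lemma}\label{contains}
Each $\Sigma_j$ is contained in $T$.
\end{lemma}
\begin{proof}
Let $L\in\Xi_3$. It is enough to show that $h^0(L(-p-q))>0$ for general $p,q\in D_j$. This is clear unless $h^0(L)=2$ and the ratio of the two sections is non-constant on $D_j$. Assume that this is so, and take $p\in D_j$ general.

The section of $L$ vanishing at $p$ has order at most one at $\sigma p$. By~\eqref{drop}, $L_1=L+u(p)$ has a unique section $s$ up to scalars, and $\ord_{\sigma p}s\leq2$. The curve $q\mapsto L_1+u(q)$ passes through $L$ at $q=\sigma p$. I claim that its intersection multiplicity with $\Xi$ there is $\ord_{\sigma p}s$. This contradicts $L\in\Xi_3$.

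Let $R$ be the local ring of $D_j$ at $\sigma p$, regard $q$ as the tautological $R$-point, and take cohomology on $\tC\times{\rm Spec}\,R$. There are exact sequences
\[0\to R/(s(q))\to H^1(L_1(-q))\to H^1(L_1)\cong R\to0,\]
\[R\to H^1(L_1(-q))\to H^1(L_1(\sigma q-q))\to0.\]
The composite $R\to H^1(L_1)$ is Serre dual to evaluation at $\sigma q$ of the generator $\sigma^*s$ of $H^0(\omega_\tC-L_1)$. So it is multiplication by $s(q)$, up to a unit. Thus $H^1(L_1(\sigma q-q))$ has length $2\ord_{\sigma p}s$. This length is the intersection multiplicity with $\Theta$, and $\Theta$ restricts to $2\Xi$.
\end{proof}

\begin{lemma}\label{two}
If $\alpha\in T$, then $h^0(H+\alpha)\geq2$.
\end{lemma}
\begin{proof}
I begin with a criterion: $L\in P^{\rm ev}$ lies in $\Xi_3$ if $H^0(L)$ has a three-dimensional subspace on which $s\cdot\sigma^*t=t\cdot\sigma^*s$. Indeed, $\Theta$ is given near $L$ by the determinant of a square matrix of size $h^0(L)$, vanishing at $L$, with linear part $(s_i\cdot\sigma^*s_k)$ for a basis $s_i$ of $H^0(L)$. Only the anti-invariant parts of these entries survive on $P^{\rm ev}$. If $h^0(L)=4$, the linear part then has a $3\times3$ block of zeros, and so is singular. Otherwise $h^0(L)\geq6$. In both cases $2\Xi$ has multiplicity at least five, which proves the criterion.

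By Proposition~\ref{cover}, $2H$ lies in $P^{\rm ev}$ and satisfies the criterion. So $h^0(2H+\alpha)>0$. Suppose that $h^0(H+\alpha)\leq1$. Then there is a smooth point $p$, not a base point of $2H+\alpha$, with $h^0(H+\alpha-p)=0$: if $H+\alpha$ has a nonzero section, take a point where it does not vanish. Put
\[L=2H+\alpha+u(p),\qquad W=H^0(L)=H^0(2H+\alpha-p).\]
The dimension of $W$ is odd.

Let $\ell$ be a general linear form on $\P^3$, and let $\Omega\subset\tC$ be its $32$ zeros. By the choice of $p$, no nonzero element of $W$ vanishes on $\Omega$. Apply the residue theorem to $s\cdot\sigma^*t\cdot\ell'/\ell$, with $\ell'$ another general linear form. After trivializing $L$ on $\Omega$, this gives constants $c_r\neq0$ such that
\begin{equation}\label{residue}
\sum_{r\in\Omega}c_r\,s(r)\,t(\sigma r)=0\qquad\mbox{for all }s,t\in W.
\end{equation}

Choose a maximal set of points $p_1,\ldots,p_k\in\Omega$ which lie in distinct fibres of $\pi$ and impose independent conditions on $W$. Let $t\in W$ vanish at all the $p_i$. By maximality, $t$ vanishes on all other fibres in $\Omega$. Since the values $s(p_i)$ are arbitrary, \eqref{residue} gives $t(\sigma p_i)=0$ as well, so $t=0$. Hence $k=\dim W$, and repeated use of~\eqref{drop} shows that $L+\sum u(p_i)$ has no sections.

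In other words, the point
\[L_0=2H+u(p)+\sum_iu(p_i)\in P^{\rm ev}\]
satisfies $L_0+\alpha\notin\Xi$. But the quadrics $\ell m$, with $m$ a linear form vanishing at $\pi(p)$, give a three-dimensional space of sections of $L_0$ to which the criterion applies. So $L_0\in\Xi_3$, contradicting $\alpha\in T$.
\end{proof}

\begin{lemma}\label{lines}
For all but finitely many $\alpha\in T$, there is a line $\Lambda\subset\P^3$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $\Lambda$ is a component $C_j$, and $\nu^*\alpha$ is trivial on $D_i$ for all $i\neq j$.
\item[(b)] $\Lambda\not\subset C$ and $\nu^*\alpha=\cO(\sigma E-E)$, where $E$ is an effective divisor over the smooth locus of $C$ and $\pi_*E$ is contained in the scheme $\Lambda\cap C$. If $\Lambda$ contains no node, then $\alpha=\cO(\sigma E-E)$ on $\tC$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{two}, $H+\alpha$ has independent sections $s,t$. By Proposition~\ref{cover}, all sections of $2H$ are invariant and come from $\P^3$. So there are quadratic forms $Q_i$ with
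\[s\cdot\sigma^*s=Q_0,\qquad s\cdot\sigma^*t=t\cdot\sigma^*s=Q_1,\qquad t\cdot\sigma^*t=Q_2.\]
The quartic $Q_0Q_2-Q_1^2$ vanishes on $C$.

Suppose that this quartic is nonzero. Then it belongs to the pencil spanned by $S_A$ and $S_B$, and is smooth at all smooth points of $C$. Hence $s,t$ have no common zero on the smooth locus of $\tC$. The rational section $\sigma^*s/s=\sigma^*t/t$ of $-2\nu^*\alpha$ is therefore regular away from the fixed points of $\sigma$. Its divisor is anti-invariant, so it is zero. Thus $2\nu^*\alpha=0$, which leaves finitely many $\alpha$.

Suppose instead that $Q_0Q_2=Q_1^2$. A nonzero section has nonzero norm, because each $D_j$ is $\sigma$-stable. So $a^2Q_0+2abQ_1+b^2Q_2\neq0$ for all $(a,b)\neq0$. Unique factorization then gives independent linear forms $\ell,m$ with
\[Q_0=\ell^2,\qquad Q_1=\ell m,\qquad Q_2=m^2.\]
The norm of $ms-\ell t$ vanishes, so $ms=\ell t$.

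Let $\Lambda=\{\ell=m=0\}$. Away from $\pi^{-1}(\Lambda)$, the section $\rho=s/\ell=t/m$ of $\alpha$ is regular and satisfies $\rho\cdot\sigma^*\rho=1$, so it trivializes $\alpha$. On each $D_j$ with $C_j\neq\Lambda$, its divisor is $\sigma E-E$, where the polar part $E$ is disjoint from $\sigma E$. The multiplicity of a point $r$ in $E$ is at most $\min(\ord_r\ell,\ord_rm)$. This gives (b) if $\Lambda\not\subset C$. If $\Lambda\subset C$, then $\Lambda$ meets the other components only at nodes, so $E=0$ and (a) holds.
\end{proof}

The last lemma is the classical trisecant lemma, in a form allowing several components.

\begin{lemma}\label{trisecant}
Let $Z_1,Z_2,Z_3$ be irreducible curves in a projective space, not necessarily distinct, such that $Z_1\cup Z_2$ is not a line. Suppose that the line through general points $z_1\in Z_1$ and $z_2\in Z_2$ meets $Z_3$ in a third point $z_3$. Then the three curves lie in a plane.
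\end{lemma}
\begin{proof}
These lines move in a two-dimensional family, so the general one is not tangent to any of the curves. Projection from $z_1$ shows that the tangents at $z_2$ and $z_3$ are coplanar, and projection from $z_2$ does the same for $z_1$ and $z_3$. Both planes are spanned by the line and the tangent at $z_3$. So general tangents of $Z_1$ and $Z_2$ meet. Projection from a general tangent of either curve is then constant on the other. Hence $Z_1\cup Z_2$ lies in a plane, which also contains $Z_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}]
One direction is Lemma~\ref{contains}. Conversely, let $S=Z-Z\subset T$ be a surface; it is irreducible and contains $0$. The elements satisfying Lemma~\ref{lines}(a) for a line $C_j$ form a group with identity component $P_j=\Sigma_j$. So I may assume that the general point of $S$ satisfies (b).

Since $\Lambda\cap C$ has length at most four, there is an irreducible surface
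\[R\subset D_{j_1}\times\cdots\times D_{j_k},\qquad2\leq k\leq4,\]
whose general point $(p_1,\ldots,p_k)$ gives the divisor $E=\sum p_i$ of a general point of $S$. A given line allows finitely many $E$, so $\Lambda$ moves in a two-dimensional family. Tangents to $C$, and secants through a fixed point, move in at most one dimension. Hence the general $\Lambda$ contains no node, the points $\pi(p_i)$ are distinct, and any two of them move independently. It follows that $S$ is the image of $R$ under $\sum u(p_i)$. As $S\subset P$, the number $k$ is even.

If $k=2$ and $j_1=j_2$, then $S=\Sigma_{j_1}$. Two cases remain to be excluded.
\begin{enumerate}
\item[(i)] $k=2$ and $j_1\neq j_2$.
\item[(ii)] $k=4$. By Lemma~\ref{trisecant}, the components $C_{j_i}$ form a plane quartic $C_0\subset C$, and the $\pi(p_i)$ are its intersections with a general line in its plane.
\end{enumerate}
In case (ii), $\omega_{C_0}=\cO(1)$, so each component $C_j$ of $C_0$ meets the rest of $C$ outside $C_0$ in $3d_j$ points. In particular $r_j\geq3d_j$.

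The tangent cone of $Z-Z$ at $0$ contains the tangent directions of $Z$. These form an irreducible cone, which spans the tangent space of the abelian subvariety generated by $S$. So the following two claims give a contradiction.

\smallskip
{\it Claim 1. The abelian subvariety generated by $S$ has dimension at least $2k$.}

In case (i) it is $P_{j_1}+P_{j_2}$. In case (ii), suppose that $\omega\in T_0^*P$ vanishes on $S$, so that $\sum\omega(p_i)=0$ on $R$. For $C_j\subset C_0$, choose a point $n$ where $C_j$ meets a component outside $C_0$. Move $\Lambda$ in a small loop around a general line through $n$ in the plane. This replaces one point $p_i\in D_j$ by $\sigma p_i$ and fixes the others. Hence $\omega$ vanishes on $D_j$. So $S$ generates the sum of the $P_j$ with $C_j\subset C_0$, which has dimension eight.

\smallskip
{\it Claim 2. The tangent cone of $S$ at $0$ lies in finitely many subspaces of dimension at most $k$.}

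Let $e_j$ be the degree of $E$ on $D_j$. There is no nonzero anti-invariant rational function on $D_j$ with at most $e_j$ poles. In case (i), this holds because $e_j\leq1$ and $D_j$ is not rational. In case (ii), such a function has a zero or a pole at each fixed point, whereas $r_j\geq3d_j>2e_j$ for $C_j\subset C_0$.

It follows that $\sigma E\sim E$ implies $\sigma E=E$. For a non-constant function $f$ with divisor $\sigma E-E$ on $D_j$ could be scaled so that $f\cdot\sigma^*f=1$, and then $(f-1)/(f+1)$ would be anti-invariant. So the points of $R$ mapping to $0$ give $\sigma$-invariant divisors $E_0$.

There are finitely many such points. In case (i), both $p_i$ must be fixed by $\sigma$. In case (ii), a curve of such points would contain a moving pair $p,\sigma p$. Then $\Lambda$ would be a general tangent of a non-linear component of $C_0$. But its two further intersections with $C_0$ are distinct smooth points of $C$, so the divisor would not be invariant.

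Near $E_0$, take coordinates $(v,w)$ on the $k$-th symmetric product of $D$ such that $\sigma(v,w)=(v,-w)$. In linear coordinates on $J(D)$, the map $E\mapsto\cO(\sigma E-E)$ has the form $N(v,w)w$ for a holomorphic matrix $N$. The kernel of the differential of the Abel--Jacobi map at $E_0$ is $H^0(\cO_D(E_0))/H^0(\cO_D)$, which has no anti-invariant part. So $N(0,0)$ is injective, and all limiting directions arising near $E_0$ lie in its image. This image has dimension at most $k$. Since $\nu^*$ is an immersion on $P$, Claim 2 follows.
\end{proof}

\begin{proposition}\label{comps}
Let $\phi:(P,\Xi)\to(P',\Xi')$ be an isomorphism. After renumbering, $\phi(P_j)=P'_j$, and there are isomorphisms $f_j:D_j\to D'_j$ commuting with the involutions such that
\[\phi(u(p)-u(q))=u'(f_jp)-u'(f_jq)\qquad\mbox{for all }p,q\in D_j.\]
\end{proposition}
\begin{proof}
By Theorem~\ref{diff}, the components can be numbered so that $\phi(\Sigma_j)=\Sigma'_j$. Then $\phi(P_j)=P'_j$ and $d_j=d'_j$. Use $\phi$ to identify $P$ and $P'$.

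Suppose that $d_j\geq2$. The Gauss map of $u$ on $D_j$ is given by the sections of $\eta(4)$. Since $\eta(3)$ is globally generated, it induces a birational map from $C_j$ onto a curve $K$ spanning $\P(T_0P_j)$. This space has dimension at least three.

The projectivized tangent plane of $\Sigma_j$ at a general point $u(p)+u(q)$ is a general secant of $K$, and likewise of $K'$. By Lemma~\ref{trisecant}, $K=K'$, and this secant meets $K$ in only two points. So $\Sigma_j$ has two distinguished tangent directions at a general point. Their integral curves are translates of $u(D_j)$, and also translates of $u'(D'_j)$. Hence these two curves are translates of one another.

The map $u$ is birational on $D_j$, since the Gauss map identifies a general $p$ only with $\sigma p$, and $u(\sigma p)=-u(p)\neq u(p)$. This gives $f_j$. It commutes with the involutions because they are the covering involutions of the Gauss maps.

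If $d_j=1$, then $D_j$ has genus two and $\sigma$ is its hyperelliptic involution. The composite of $\nu^*$ with the homomorphism $J(D_j)\to P_j$ induced by $u$ is multiplication by $-2$. So $\Xi$ pulls back to twice the principal polarization of $J(D_j)$. A nonzero element of the kernel of $J(D_j)\to P_j$ would be a difference of two Weierstrass points. But such a difference maps to $\varepsilon_n+\varepsilon_{n'}$ for two distinct nodes, which is nonzero by Lemma~\ref{cuts}. Thus $P_j=J(D_j)$, and $f_j$ is given by the Torelli theorem for curves of genus two.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{final}

The second statement of the theorem follows from the first by passing to a subgroup. So let $G$ be $(\Z/2\Z)^2$ or $(\Z/2\Z)^3$. Choose an involution $\iota$ and a subgroup $G_0\cong(\Z/2\Z)^2$ containing it.

Applied to $G_0$, Proposition~\ref{normalform} splits the matrices into $2\times2$ blocks,
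\[A=A^1\oplus A^2,\qquad B=A^3\oplus A^4.\]
Put $h_a=\det A^a$ and $C_{ab}=\{h_a=h_b=0\}$, so that
\[C=C_{13}\cup C_{14}\cup C_{24}\cup C_{23}.\]
Since $C$ is reduced, each quadric $h_a$ has rank two or three. By Proposition~\ref{nodal}, the four quadrics have no common zero.

By Theorem~\ref{prym}, the given Hodge isometry induces a $G$-equivariant isomorphism $\phi:(P,\Xi)\to(P',\Xi')$. Let $f_j$ be the maps of Proposition~\ref{comps}.

\begin{proposition}\label{nodes}
The $f_j$ glue to an isomorphism $\tC\to\tC'$, and hence induce an isomorphism $f:C\to C'$.
\end{proposition}
\begin{proof}
The half-edges of $\Gamma$ are the fixed points of $\sigma$ on $D$. The $f_j$ identify the vertices and half-edges of $\Gamma$ with those of $\Gamma'$. It has to be shown that the half-edges are paired in the same way.

Let $F$ be a set of half-edges with an even number of elements at each vertex. Then $\sum_{b\in F}u(b)$ is the sum of the $\varepsilon_n$ over those edges which have exactly one half in $F$. It vanishes if and only if these edges form a cut. Since each $u(b)$ has order two, Proposition~\ref{comps} shows that this condition is the same for $\Gamma$ and $\Gamma'$.

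Regard a cycle of $\Gamma$, without repeated vertices, as a set $F$ of half-edges. If its length is $l$, then the edges of $\Gamma'$ with exactly one half in $F$ form a cut of size at most $2l$. I claim that this cut is empty for $l\leq4$, so that $F$ is a union of edges of $\Gamma'$.

For $l\leq2$, the claim follows from Lemma~\ref{cuts}. By symmetry, the two graphs have the same loops, and then the same cycles of length two.

Let $l$ be $3$ or $4$, and suppose that the cut is not empty. By Lemma~\ref{cuts}, it consists of the six edges of $\Gamma'$ at a vertex $v$. If $v$ is on the cycle, four of these edges have their half in $F$ at one of the at most three other vertices of the cycle. If not, all six have it at one of at most four vertices. In both cases, two such half-edges lie at the same vertex $w\neq v$. They belong to a cycle of length two joining $w$ to $v$ in $\Gamma'$, and hence in $\Gamma$. So both edges of $F$ at $w$ lead to $v$, contradicting $l\geq3$. This proves the claim.

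It now suffices to show that every edge $n$ of $\Gamma$ which is not a loop is the intersection of two cycles of length at most three. Suppose that the node $n$ has type $(2,1)$. Let $S$ be the component of $S_B$ through it, which is a plane or a quadric cone. The curve $S\cap S_A$ contains both branches of $C$ at $n$. Any two of its components meet. Its dualizing sheaf is $\cO(1)$ or $\cO(2)$, so by the residue theorem every non-empty cut of its dual graph has at least three edges.

If this graph has at least four vertices, take two triangles through $n$ with different third vertices. If it has two vertices, take two cycles of length two. If it has three vertices and $n$ has a parallel edge, take a cycle of length two and a triangle. In the remaining case, each end of $n$ is joined at least twice to the third vertex, and there are two triangles sharing only $n$.
\end{proof}

Let $\chi_1,\ldots,\chi_4$ be the characters of $G_0$ on the four blocks. By Theorem~\ref{prym}, $G_0$ acts on $P_j$ by $\chi_1\chi_3$ if $C_j\subset C_{13}\sqcup C_{24}$, and by $\chi_1\chi_4$ if $C_j\subset C_{14}\sqcup C_{23}$. As $\phi$ is equivariant, $f$ respects these two subcurves, and each $C_{ab}$ is connected. Twisting the linearization of the action on $X'$ by a character renumbers its blocks, and realizes all four ways of matching the connected components. So I may assume that $f(C_{ab})=C'_{ab}$ for each of the four curves.

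\begin{proposition}\label{projective}
The isomorphism $f$ is induced by an automorphism of $\P^3$.
\end{proposition}
\begin{proof}
Put $N=f^*\cO_{C'}(1)$. Complete intersections are linearly normal, so it is enough to show that $N\cong\cO_C(1)$.

First consider $N^{\otimes2}$. The union of two consecutive curves in the cyclic sequence $C_{13},C_{14},C_{24},C_{23}$ is a complete intersection of type $(2,4)$. Both $N^{\otimes2}$ and $\cO_C(2)$ restrict to its dualizing sheaf. Hence $N^{\otimes2}$ is obtained from the four sheaves $\cO_{C_{ab}}(2)$ by gluing with a constant along each of the four intersections. After rescaling, three of the constants are $1$; call the fourth $c$.

Each intersection is the complete intersection of three of the quadrics $h_a$. A section of $N^{\otimes2}$ is therefore given by four quadratic forms $Q_{ab}$, and following them round the cycle gives
\[Q_{13}\equiv cQ_{13}\pmod{h_1,h_2,h_3,h_4}.\]
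If $c\neq1$, all sections of $N^{\otimes2}$ restrict on $C_{13}$ to the span of $h_2$ and $h_4$. This is impossible, since $N^{\otimes2}$ is very ample. So $N^{\otimes2}\cong\cO_C(2)$.

Products of two sections of $N$ can now be regarded as quadratic forms on $\P^3$. Fix a general $s\in H^0(N)$, whose zeros are smooth points of $C$. For $t\in H^0(N)$, the quartic $(s^2)(t^2)-(st)^2$ vanishes on $C$. It depends quadratically on the class of $t$ in $H^0(N)/\C s\cong\C^3$. The quartics vanishing on $C$ form a two-dimensional vector space, and two plane conics always meet. So this quartic is zero for some $t$ independent of $s$.

No nonzero combination of $s$ and $t$ has square zero. As in Lemma~\ref{lines}, unique factorization gives $s^2=\ell^2$ for a linear form $\ell$. Thus $s$ and $\ell$ have the same divisor, and $N\cong\cO_C(1)$.
\end{proof}

After a linear change of $\lambda$, therefore, $C_{ab}=C'_{ab}$ and $f$ is the identity. The curve $\{h_1=h_3h_4=0\}$ lies on a unique quadric, so $h'_1$ is proportional to $h_1$. The same holds for the other $h_a$.

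Suppose that $G=G_0$. The determinant is a nondegenerate quadratic form on the space of symmetric $2\times2$ matrices, and $GL(2,\C)$ acts on this space as its full group of similitudes. Since $h_a$ has rank at least two, the linear map $\lambda\mapsto A^a_\lambda$ has nondegenerate image, and its kernel is the radical of $h_a$. By Witt's theorem, there is $g_a\in GL(2,\C)$ with
\[A^a_\lambda(z)=A'^a_\lambda(g_az)\qquad\mbox{for all }\lambda.\]
The block diagonal matrix $(g_1,g_2,g_3,g_4)$ commutes with $G$ and maps $X$ onto $X'$.

Suppose finally that $G=(\Z/2\Z)^3$. The quadrics $q_\lambda$ are then diagonal, and their eight coefficients are the linear factors of the $h_a$. So there is a permutation $\kappa$ of the characters of $G$ with $S_\chi=S'_{\kappa(\chi)}$, and a monomial matrix of type $\kappa$ maps $X$ onto $X'$. By Theorem~\ref{prym} and the equivariance of $\phi$,
\[\kappa(\chi)\kappa(\psi)=\chi\psi\qquad\mbox{whenever }\chi(\iota)=1,\ \psi(\iota)=-1.\]
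Hence $\kappa$ is multiplication by a fixed character, and the monomial matrix commutes with $G$ on $\P^7$. This completes the proof of Theorem~\ref{main}.\qed

\begin{remark}\label{limits}\rm
Sections~\ref{construction}--\ref{theta} apply to every smooth intersection of four quadrics with a free involution, and recover the normalization of $\tC\to C$ from $H^3(X,\Z)^-$. The subgroup $(\Z/2\Z)^2$ is used to glue the curve, to recover its embedding, and to single out $S_A$ and $S_B$ in the pencil of quartics through $C$. The argument therefore does not cover cyclic or quaternion fundamental groups. Nor does it show that every equivariant Hodge isometry is, up to sign, induced by an isomorphism.
\end{remark}

\end{document}
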